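\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\sloppy
\title[A short proof of the Young type theorem]
{A short proof of the Young type theorem in weighted Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baranov, Belov and Borichev showed that in a Fock space with a mildly
regular radial weight, every complete and minimal system of reproducing
kernels has a complete biorthogonal system. We derive this theorem from
Parseval's formula and one elementary inequality for the moments of the
weight. The argument also requires less regularity of the weight.
\end{abstract}

\maketitle

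\section{Introduction and the main result}

Consider a Hilbert space $\mathcal H\ne\{0\}$ of entire functions with
reproducing kernels $k_\lambda$, $\lambda\in\CC$, and suppose that it has the
{\it division property}: $f/(\cdot-w)\in\mathcal H$ whenever $f\in\mathcal H$
and $f(w)=0$. Completeness of a system $\{k_\lambda\}_{\lambda\in\Lambda}$
means that no nonzero element of $\mathcal H$ vanishes on $\Lambda$.
Minimality means that for each $\lambda\in\Lambda$ some
$g_\lambda\in\mathcal H$ equals $1$ at $\lambda$ and $0$ on
$\Lambda\setminus\{\lambda\}$. When both hold, the functions $g_\lambda$ are
unique and form the {\it biorthogonal system}.

All these functions come from a single {\it generating function}. Pick
$\lambda_0\in\Lambda$ and put $G(z)=(z-\lambda_0)g_{\lambda_0}(z)$. Then
\begin{equation}
\label{gen}
\frac{G(z)}{z-\lambda}=G'(\lambda)\,g_\lambda(z),\qquad \lambda\in\Lambda,
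\end{equation}
because the two sides belong to $\mathcal H$ and agree on $\Lambda$. We are
interested in whether $\{g_\lambda\}_{\lambda\in\Lambda}$ is complete, that
is, whether every $f\in\mathcal H$ is determined by its formal expansion
$\sum_{\lambda\in\Lambda}\langle f,g_\lambda\rangle k_\lambda$.

The answer depends on the space. It is always positive in the Paley--Wiener
space by a theorem of R.~Young \cite{young}, found independently by
G.~Gubreev and A.~Kovalenko (see \cite{BBB}). It can be negative in de Branges
spaces, as A.~Baranov and Yu.~Belov showed in \cite{BB}. Belov \cite{belov}
obtained a positive answer for the Bargmann--Segal--Fock space using the
Weierstrass $\sigma$-function. Baranov, Belov and A.~Borichev \cite{BBB} then
found a simpler argument which covers a large class of radial weights. For
related completeness results in Fock spaces of zero exponential type, see
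\cite{ABBH}.

To define the spaces in question, let $\RR_+=[0,\infty)$, take a continuous
function $h:\RR_+\to\RR_+$, and put
$$
d\mu(z)=e^{-h(|z|)}\,dm_2(z),
$$
where $m_2$ is area measure. The {\it radial weighted Fock space}
$\mathcal F_h$ consists of the entire functions in $L^2(\mu)$. It has the
division property, since membership of an entire function depends only on
its size outside a disc. The main theorem of \cite{BBB} gives a positive
answer in $\mathcal F_h$ provided that $h\in C^2(\RR_+)$ and
\begin{equation}
\label{old}
\log(t+|h'(t)|+|h''(t)|)=o(h(t)),\qquad t\to\infty.
\end{equation}
This note contains a short proof of that theorem, in a somewhat stronger form.

\begin{theorem}
\label{main}
Suppose that $h:\RR_+\to\RR_+$ is of class $C^1$ and that for every $N>0$,
\begin{equation}
\label{new}
(1+|h'(t)|)\,e^{-h(t)}=O(t^{-N}),\qquad t\to\infty.
\end{equation}
If a system of reproducing kernels $\{k_\lambda\}_{\lambda\in\Lambda}$ is
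complete and minimal in $\mathcal F_h$, then its biorthogonal system
$\{g_\lambda\}_{\lambda\in\Lambda}$ is complete in $\mathcal F_h$.
\end{theorem}

Condition \eqref{old} implies \eqref{new}, since it gives
$t^N(1+|h'(t)|)\le (t+|h'(t)|)^{N+1}\le e^{h(t)}$ for large $t$.

We take from \cite{BBB} the plan of the proof and the auxiliary function
\eqref{Q}, which vanishes on $\Lambda$. The difficulty is to show that this
function belongs to $\mathcal F_h$. In \cite{BBB} it is split into two terms
containing planar Cauchy transforms, and these are handled by four lemmas: a
bound for the local oscillation of $h$, pointwise bounds for $f$ and $f'$,
$f\in\mathcal F_h$, obtained by potential theory, and two estimates of Cauchy
integrals. We leave the integral kernel unsplit and observe that it lies in
$L^2(\mu\otimes\mu)$. By Parseval's formula this reduces to
Lemma~\ref{moments} below, which replaces all four lemmas.

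\section{Preliminaries}

From now on we assume \eqref{new}. Put $\rho(x)=\pi e^{-h(\sqrt x)}$ for $x>0$
and $\rho(x)=0$ for $x\le0$. The moments
$$
w_n=\int_\CC|z|^{2n}\,d\mu(z)=\int_\RR x^n\rho(x)\,dx,\qquad n\ge0,
$$
are finite. For entire functions of one and two variables, Parseval's formula
in polar coordinates reads
\begin{equation}
\label{pars}
\Big\|\sum_j c_jz^j\Big\|^2_{L^2(\mu)}=\sum_j|c_j|^2w_j,\qquad
\Big\|\sum_{j,k}c_{jk}z^j\zeta^k\Big\|^2_{L^2(\mu\otimes\mu)}
=\sum_{j,k}|c_{jk}|^2w_jw_k.
\end{equation}
In particular, the monomials form an orthogonal basis of $\mathcal F_h$.

\begin{lemma}
\label{moments}
For every integer $m\ge0$ there is a constant $C_m$ such that
$$
\sum_{j=m}^{n}w_jw_{n+m-j}\le C_mw_n,\qquad n>m.
$$
\end{lemma}

For $m=0$, inequalities of this form are a classical sufficient condition for
strict cyclicity of weighted shifts \cite{KL,shields}. We use nothing from
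that theory. The proof rests on the usual symmetrization which bounds the
Hilbert transform of an integrable Lipschitz function.

\begin{proof}
Put $u(x)=x^n\rho(x)$ and $v(x)=x^{m+1}\rho(x)$. The function $v$ is
continuous on $\RR$, and by \eqref{new} its derivative
$\big(m+1-\frac12\sqrt x\,h'(\sqrt x)\big)x^m\rho(x)$ is bounded for $x>0$.
So $v$ is Lipschitz on $\RR$, with a constant $L$ independent of $n$.

The first and the last terms of our sum equal $w_mw_n$. Let $S$ be the sum of
the remaining ones. Since
$\sum_{m<j<n}x^jy^{n+m-j}=(x^ny^{m+1}-x^{m+1}y^n)/(x-y)$, we have
$$
S=\iint_{\RR^2}\frac{u(x)v(y)-v(x)u(y)}{x-y}\,dx\,dy
=\int_\RR\bigg(\int_\RR u(x)\,\frac{v(x-t)-v(x+t)}{t}\,dx\bigg)dt.
$$
Here we set $y=x-t$, integrate first in $x$ (the integrand on the left is
nonnegative), and replace $x$ by $x+t$ in the integral of $v(x)u(x-t)$.
Considering $|t|\le1$ and $|t|>1$ separately, we get
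$$
\int_\RR\frac{|v(x-t)-v(x+t)|}{|t|}\,dt\le 4L+2w_{m+1},\qquad x\in\RR.
$$
Hence $S\le(4L+2w_{m+1})\,w_n$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Write $G(z)=(z-\lambda_0)g_{\lambda_0}(z)=\sum_{n\ge0}a_nz^n$. The entire
function $(G(z)-G(0))/z$ is $O(1+|g_{\lambda_0}(z)|)$, so it belongs to
$\mathcal F_h$. Thus $\sum_{n\ge0}|a_{n+1}|^2w_n<\infty$.

For $m=0,1,2,\dots$ consider the entire function of two variables
$$
K_m(z,\zeta)=\frac{G(z)\zeta^m-G(\zeta)z^m}{z-\zeta}
=P_m(z,\zeta)+\sum_{n>m}a_{n+1}\sum_{j=m}^{n}z^j\zeta^{n+m-j},
$$
where the polynomial $P_m$ is the contribution of $a_0,\dots,a_{m+1}$. No
monomial occurs twice in the double sum. By \eqref{pars} and
Lemma~\ref{moments},
$$
\|K_m-P_m\|^2_{L^2(\mu\otimes\mu)}
=\sum_{n>m}|a_{n+1}|^2\sum_{j=m}^{n}w_jw_{n+m-j}
\le C_m\sum_{n>m}|a_{n+1}|^2w_n<\infty.
$$
Therefore $K_m\in L^2(\mu\otimes\mu)$.

Now let $H\in\mathcal F_h$ be orthogonal to every $g_\lambda$, and put
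\begin{equation}
\label{Q}
Q_m(z)=\int_\CC K_m(z,\zeta)\,\overline{H(\zeta)}\,d\mu(\zeta).
\end{equation}
This function is entire, because for $z$ in a bounded set $|K_m(z,\zeta)|$ has
the square integrable majorant $C(1+|\zeta|^m+|g_{\lambda_0}(\zeta)|)$. By the
Cauchy--Schwarz inequality,
$$
\|Q_m\|_{L^2(\mu)}\le\|K_m\|_{L^2(\mu\otimes\mu)}\,\|H\|_{L^2(\mu)},
$$
so $Q_m\in\mathcal F_h$. By \eqref{gen},
$Q_m(\lambda)=\lambda^mG'(\lambda)\langle g_\lambda,H\rangle=0$ for all
$\lambda\in\Lambda$. Completeness of $\{k_\lambda\}_{\lambda\in\Lambda}$ now
gives $Q_m\equiv0$ for every $m$.

Finally, $zK_m(z,\zeta)-K_{m+1}(z,\zeta)=G(z)\zeta^m$, and hence
$$
0=zQ_m(z)-Q_{m+1}(z)=G(z)\,\langle\zeta^m,H\rangle,\qquad z\in\CC,\ m\ge0.
$$
Since $G\not\equiv0$, the function $H$ is orthogonal to all monomials. Thus
$H=0$. \hfill\qed

\begin{remark}
Smoothness of $h$ is needed only for large $t$: a continuous change of $h$ on
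a bounded interval gives an equivalent norm, and alters neither the uniqueness
sets nor the functions $g_\lambda$.

For weights of at most power growth, smoothness is not needed at all. Let $h$
be continuous, with $\log t=o(h(t))$ and $h(t)=O(t^A)$ as $t\to\infty$, for
some $A>0$. It suffices to check the inequality of Lemma~\ref{moments}. By the
Cauchy--Schwarz inequality, the sequence $(w_n)$ is logarithmically convex.
Estimating $w_n$ from below by the integral over $[n^{2/A},n^{2/A}+1]$, we get
$$
w_n/w_{n-1}\ge(w_n/w_0)^{1/n}\ge c\,n^{2/A},\qquad n\ge1,
$$
with $c>0$. Fix an integer $k\ge A/2$; then $w_{n-k}=O(w_n/n)$. By logarithmic
convexity, each term of the sum in Lemma~\ref{moments} is at most $w_mw_n$,
and those with $m+k\le j\le n-k$ are at most $w_{m+k}w_{n-k}$. So for large
$n$ the sum does not exceed $2k\,w_mw_n+n\,w_{m+k}w_{n-k}=O(w_n)$.
\end{remark}

\begin{thebibliography}{9}

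\bibitem{ABBH}
A.~Aleman, A.~Baranov, Yu.~Belov, H.~Hedenmalm,
{\it Backward shift and nearly invariant subspaces of Fock-type spaces},
arXiv:2007.06107.

\bibitem{BB}
A.~Baranov, Yu.~Belov,
{\it Systems of reproducing kernels and their biorthogonal: completeness or
incompleteness?}, Int. Math. Res. Not. (2011); arXiv:1005.1197.

\bibitem{BBB}
A.~Baranov, Yu.~Belov, A.~Borichev,
{\it The Young type theorem in weighted Fock spaces},
Bull. London Math. Soc. {\bf 50} (2018); arXiv:1705.05778.

\bibitem{belov}
Yu.~Belov, {\it Uniqueness of Gabor series},
Appl. Comput. Harmon. Anal. {\bf 39} (2015); arXiv:1409.5231.

\bibitem{KL}
E.~Kerlin, A.~Lambert, {\it Strictly cyclic shifts on $\ell_p$},
Acta Sci. Math. (Szeged) {\bf 35} (1973), 87--94.

\bibitem{shields}
A.~L.~Shields, {\it Weighted shift operators and analytic function theory},
Topics in Operator Theory, Math. Surveys, vol.~13, Amer. Math. Soc.,
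Providence, RI, 1974, 49--128.

\bibitem{young}
R.~M.~Young, {\it On complete biorthogonal systems},
Proc. Amer. Math. Soc. {\bf 83} (1981), 537--540.

\end{thebibliography}

\end{document}
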